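# Chiral symmetry breaking at the Douglas–Kazakov transition

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the Dirac operator coupled to the $SU(N)$ Yang–Mills measure on a sphere of area $T$, as $N\to\infty$. The eigenvalues of the holonomies are nonintersecting Brownian motions on the circle, which begin to wrap around it at $T=\pi^2$. We show that this value is also the threshold for spontaneous chiral symmetry breaking. For every metric, the density of Dirac eigenvalues at zero vanishes if $T\le\pi^2$ and is positive if $T>\pi^2$. The square of the condensate satisfies an exact sum rule, which on the round sphere determines the condensate in terms of elliptic integrals. A similar sum rule holds in every genus. The proofs combine an integration by parts on a moduli space of flat connections with multiscale estimates that are uniform in $N$.

## 1. Introduction

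Nonintersecting Brownian motions on the unit circle describe the eigenvalues of holonomies in two-dimensional Yang–Mills theory. On a sphere of area $T$, the relevant ensemble has $N$ particles which leave a common point and return to it after time $T$; see Forrester, Majumdar and Schehr (2011). As $N\to\infty$ the theory has a third-order phase transition at $T=\pi^2$. It was found by Douglas and Kazakov (1993), attributed to instantons by Gross and Matytsin (1995), and analyzed rigorously by Lévy and Maïda (2015). Liechty and Wang (2016) showed that the total winding number of the particles vanishes with high probability up to this point, and is asymptotically discrete normal beyond it. Dahlqvist and Norris (2020) found the limit of all Wilson loops in both phases.

These results leave open whether the transition breaks a symmetry and has a local order parameter. The winding number gives a hint. In the $U(N)$ theory it is the degree of the bundle, and hence the index of the Dirac operator, so exact zero modes appear when $T>\pi^2$. The index, however, is only of order one. By the relation of Banks and Casher (1980), spontaneous breaking of chiral symmetry in the model of 't Hooft (1974) requires a number of order $N\varepsilon$ of eigenvalues in $[-\varepsilon,\varepsilon]$.

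In this paper, we show that the Douglas–Kazakov transition is the onset of chiral symmetry breaking, and we compute the order parameter. We work with the continuum Yang–Mills measure and an arbitrary metric. The answer involves the equilibrium measure of the discrete Gaussian orthogonal polynomials, which also governs the Brownian particles.

The mechanism is a failure of equipartition. On a lattice, twice the mean action equals half the dimension of a certain symplectic manifold, up to a defect which at leading order is nonzero only in the supercritical case. An exact identity expresses this defect through the Dirac operator, and at low energy the expression becomes the square of the condensate.

### 1.1. Statement of main results

Let $S$ be a closed connected oriented surface of genus $g$, with a spin structure and a smooth metric of area $T$. Let $\mathfrak g$ be the space of traceless Hermitian $N\times N$ matrices, and let $p_t$ be the heat kernel on $SU(N)$ for the inner product $N\operatorname{Tr}XY$.

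The Yang–Mills holonomy field $(U_\gamma)$ was constructed by Sengupta (1997) and Lévy (2003). On an embedded graph with simply connected faces, its edge holonomies have density proportional to $\prod_f p_{|f|}(U_{\partial f})$ with respect to Haar measure, where $|f|$ is the area of the face $f$. The 't Hooft coupling is thus $1$. Almost every $U\in SU(N)$ equals $e^{-iX}$ for a unique $X\in\mathfrak g$ whose spectrum has width less than $2\pi$. We write $X=\log U$, absorbing the factor $-i$.

*The Dirac operator.* A *lattice sequence* is a family of geodesic triangulations $\Gamma_a$, $a=a_0,a_0/2,\dots$, each refining the previous one, with edge lengths comparable to $a$ and angles bounded below. Repeated midpoint subdivision of a fine triangulation gives an example.

In each face $f$ of $\Gamma_a$, choose a point $x_f$ at distance at least $ca$ from $\partial f$. Let $B_f$ be the disc of radius $\delta=a^{6/5}$ around it. In geodesic polar coordinates at $x_f$ put
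$$\eta_f=\zeta(r/\delta)\,\frac{d\theta}{2\pi},$$
where $\zeta$ is smooth, vanishes on $[0,1/4]$ and equals $1$ on $[1/2,\infty)$.

The holonomies on $\Gamma_a$ define a flat bundle outside the discs. It extends to a bundle $E$ over $S$ with a smooth connection $\nabla=d+iA$ such that, in a suitable frame over $f$,
$$A=X_f\,\eta_f,\qquad X_f=\log U_{\partial f}.$$
Thus $A$ agrees with the Yang–Mills field along every edge. Let $D_a$ be the Dirac operator twisted by this connection, and let
$$K_a^N(t,x)=\frac1N\operatorname{Tr}e^{-tD_a^2}(x,x),$$
where the trace is over spin and colour.

**Theorem 1.1.** *Let $t>0$.*

(a) *For each $N$, $K_a^N(t,\cdot)$ converges almost surely in $L^2(S)$ as $a\to0$. The limit $K^N(t,\cdot)$ does not depend on the lattice sequence.*

(b) *As $N\to\infty$, $K^N(t,\cdot)$ converges in probability in $L^2(S)$ to a deterministic function $K(t,\cdot)$. The two limits may be taken in either order.*

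The limiting density of states per colour is the symmetric measure $\nu$ defined by
$$\bar K(t):=\int_SK(t,x)\,dx=\int e^{-t\lambda^2}\,\nu(d\lambda).$$
The *chiral condensate* at quark mass $m>0$ is
$$\Sigma(m,x)=m\int_1^\infty e^{-m^2t}K(t,x)\,dt .$$
This is the proper-time regularization of $N^{-1}\operatorname{Tr}(m+iD)^{-1}(x,x)$. Changing the cutoff $1$ changes $\Sigma$ by $O(m)$. Chiral symmetry is spontaneously broken if $\Sigma$ does not vanish as $m\to0$.

*The equilibrium measure.* Let $\rho_T$ be the probability density which minimizes
$$-\iint\log|x-y|\,\rho(x)\rho(y)\,dx\,dy+\frac T2\int x^2\rho(x)\,dx$$
subject to $\rho\le1$, and put $M_2(T)=\int x^2\rho_T(x)\,dx$. For $T\le\pi^2$, $\rho_T$ is a semicircle law and $M_2=1/T$. For $T>\pi^2$, let $\mathbf K,\mathbf E$ be the complete elliptic integrals of modulus $k$, and define $k,\alpha,\beta$ by
$$T=4\mathbf K\bigl(2\mathbf E-(1-k^2)\mathbf K\bigr),\qquad\beta=4\mathbf K/T,\qquad\alpha=k\beta .$$
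We show in the Appendix that then
$$M_2(T)=\frac{T(\beta^2-\alpha^2)^2}{48}+\frac{\alpha^2+\beta^2}{6}>\frac1T. \tag{1.1}$$

**Theorem 1.2.** *Let $S$ be a sphere with any smooth metric of area $T$. As $m,\varepsilon\to0$:*

(a) *If $T\le\pi^2$, then*
$$\|\Sigma(m,\cdot)\|_{L^2}=O(m|\log m|^C),\qquad\nu([-\varepsilon,\varepsilon])=O(\varepsilon^2|\log\varepsilon|^C).$$

(b) *If $T>\pi^2$, then $c\varepsilon\le\nu([-\varepsilon,\varepsilon])\le C\varepsilon$ for some $c,C>0$, and*
$$\pi\int_S\Sigma(m,x)^2\,dx=TM_2(T)-1+O(m|\log m|^C).$$

(c) *If the metric is round, then $\Sigma(m,x)$ does not depend on $x$ and converges to*
$$\Sigma_T=\sqrt{\frac1\pi\Bigl(M_2(T)-\frac1T\Bigr)}. \tag{1.2}$$
*Moreover, $\nu([-\varepsilon,\varepsilon])=(2T\Sigma_T/\pi+o(1))\,\varepsilon$.*

The order parameter vanishes linearly at the transition, and it has a limit in infinite volume:
$$\Sigma_T\sim\sqrt2\,\pi^{-7/2}(T-\pi^2)\quad(T\downarrow\pi^2),\qquad\Sigma_T\to\frac1{\sqrt{12\pi}}\quad(T\to\infty). \tag{1.3}$$

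In positive genus the symmetry is always broken.

**Theorem 1.3.** *If $g\ge1$, then for every metric $c\varepsilon\le\nu([-\varepsilon,\varepsilon])\le C\varepsilon$ for small $\varepsilon$, and*
$$\pi\int_S\Sigma(m,x)^2\,dx=\frac T{12}+g-1+O(m|\log m|^C).$$
*On a flat torus of any size and shape, $\Sigma(m,x)\to1/\sqrt{12\pi}$.*

**Remark 1.1.** For $g\ge2$, Theorems 1.1(b) and 1.3 use the convergence of Wilson loops proved in the preprint of Dahlqvist (2026). The results on the sphere do not depend on it.

**Remark 1.2.** For a general metric we determine the $L^2$ norm of the condensate, but not its profile. We also do not prove that $\nu$ has a gap when $T<\pi^2$.

### 1.2. Comparison with other formulas for the condensate

The value $1/\sqrt{12\pi}$ in the plane was derived by Zhitnitsky (1985) from the meson spectrum. It was confirmed numerically on a torus by Narayanan and Neuberger (2004).

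Betzios (2026) used light-front quantization to obtain, in our units,
$$\Sigma^2=\frac1{12\pi}\pm\frac1{4\pi^2R^2}$$
on anti-de Sitter and de Sitter space of radius $R$, respectively. The first formula agrees with Theorem 1.3 for hyperbolic surfaces. With $T=4\pi R^2$, the second is (1.2) with $M_2(T)$ replaced by its limit $1/12$, and it would put the threshold at $T=12$. On the compact sphere the difference $M_2(T)-1/12$ moves the threshold to $\pi^2$. These derivations are not rigorous, and we have not found the relation to the Douglas–Kazakov transition in the literature.

The use of equivariant forms on the space of connections goes back to Witten (1992), and Lemma 2.5 is the curvature formula of Quillen (1985) and Bismut and Freed (1986). The Yang–Mills measure has been realized as a random distribution by Chevyrev (2019), Dang and Nohra (2026) and Chevyrev, Klose and Mohamed (2026). Our multiscale argument is in the spirit of the first of these papers, but we fix no global gauge and our constants are uniform in $N$.

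### 1.3. Organization of the paper

In Section 2 we estimate the holonomy of small loops and derive the exact identity. In Section 3 we state the estimates on the Dirac operator that are needed to analyze it. Section 4 proves the sum rule on a lattice, and Section 5 proves Theorems 1.2 and 1.3. Section 6 contains the multiscale analysis, which proves the results of Section 3 and Theorem 1.1. The Appendix proves (1.1) and (1.3).

For matrices, $\|X\|$ is the operator norm, $|X|$ is the Hilbert–Schmidt norm, and $\operatorname{tr}=N^{-1}\operatorname{Tr}$. The constants $c,C$ may depend on $S$ and the lattice sequences, but not on $N$, $a$ or $t$. We write $\ell$ for a quantity $C(\log1/a)^C$ which may change from line to line. We always assume that $a_0$ and $a$ are small.

## 2. Nonintersecting Brownian motions and an exact identity

### 2.1. The holonomy of small loops

If $U_t$ is a Brownian motion on $SU(N)$, the eigenvalues of $\log U_t$ are nonintersecting Brownian motions on the circle, seen from their centre of mass. They form a Doob transform of a Brownian motion killed at the walls of an alcove [Hobson and Werner (1996)]. The eigenvalues of a Brownian motion in $\mathfrak g$ form a Doob transform of the same process, killed only at the walls of the Weyl chamber. Comparing the two densities gives
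$$p_t(e^{-iX})=c_{N,t}\,J(X)^{-1/2}\,e^{-N|X|^2/2t}\,q_t(X) \tag{2.1}$$
when the spectrum $(x_i)$ of $X$ has width less than $2\pi$. Here
$$J(X)=\prod_{i<j}\Bigl(\frac{\sin((x_i-x_j)/2)}{(x_i-x_j)/2}\Bigr)^2$$
is the Jacobian of the exponential map. The factor $q_t(X)$ is the probability that the spectrum of a Brownian bridge in $\mathfrak g$, from $0$ to $X$ in time $t$, always has width less than $2\pi$.

**Lemma 2.1.** *Let $U$ be the holonomy of a simple loop which bounds a disc of area $t\le c$. Then for $s\ge C$,*
$$\mathbb P\bigl(\|\log U\|>s\sqrt t\bigr)\le Ce^{-cNs^2}.$$

*Proof.* The bound is standard for the Gaussian density $e^{-N|X|^2/2t}$ on $\mathfrak g$. By the Gaussian correlation inequality [Royen (2014)], it persists if this density is multiplied by an even log-concave function and normalized. The function $q_t$ is even and log-concave by Prékopa's theorem. So is $J^{1/2}$, since it is a symmetric log-concave function of the eigenvalues. By (2.1), the bound therefore holds when $U$ has density $p_t$. It also holds when the density is proportional to $p_tp_{T-t}$, which is the case $g=0$.

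For $g\ge1$, the character expansion shows that the density of $U$ is at most $p_t\sum_\lambda e^{-c_\lambda T/4}$, where $c_\lambda$ is the Casimir number. If $\lambda$ has coordinates $n_i$ in the basis of fundamental weights, then $c_\lambda\ge\sum_in_i\,i(N-i)/N$. Hence the sum is bounded uniformly in $N$. ∎

We will use this lemma in a slightly more general form. Mark a point in each face of a graph. The lattice measure is Haar measure on the representations of the free group $\pi_1(S\setminus\text{points})$, weighted by $\prod p_{|f|}(U_{\partial f})$. Haar measure does not depend on the choice of a free basis. So Lemma 2.1 applies to any simple curve in the punctured surface which bounds a disc, with $t$ the total area of the faces whose marked points it encloses.

From now on we write $M_2=M_2(T)$ if $g=0$, and $M_2=1/12$ if $g\ge1$.

**Lemma 2.2.** *For each loop $\gamma$ of finite length, $\operatorname{tr}U_\gamma$ converges in probability to a constant as $N\to\infty$. If $\gamma$ is simple and bounds a disc of area $t\le c$, then in probability*
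$$\operatorname{tr}(\log U_\gamma)^2\to t-M_2t^2 .$$

*Proof.* The first statement is due to Dahlqvist and Lemoine (2022) for $g=1$, and to Dahlqvist (2026) for $g\ge2$.

For $g=0$ and the group $U(N)$, it is Theorem 2.2 of Dahlqvist and Norris (2020). In that case the Wilson loops of a graph are traces of words in a Brownian loop in $U(N)$. Conditioned on winding number zero, this loop is the product of a Brownian loop in $SU(N)$ and a scalar phase which tends to $1$. By Theorem 1.2 of Liechty and Wang (2016), the probability of winding number zero is bounded below. So the convergence holds for $SU(N)$, with the same limits.

For a simple loop and an integer $s\ge1$, the limit of $\operatorname{tr}U_\gamma^s$ is
$$\Phi(s)=\frac1{2\pi is}\oint\bigl(e^{s(G(z)-tz)}-1\bigr)\,dz,\qquad G(z)=\int\frac{\rho(x)\,dx}{z-x}.$$
For $g=0$ we have $\rho=\rho_T$, and collapsing the contour onto the real line gives the formula in Theorem 2.4(e) of Dahlqvist and Norris (2020). For $g\ge1$, $\rho$ is uniform on $[-\frac12,\frac12]$, and these are the moments of free unitary Brownian motion [Biane (1997)].

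Taking the contour $|z|=t^{-1/2}$ shows that $\Phi$ is entire of exponential type $O(\sqrt t)$. By Lemma 2.1, the same is true of the Fourier transform of the limiting spectral measure of $\log U_\gamma$. The two functions coincide by Carlson's theorem. Finally, $G(z)=z^{-1}+M_2z^{-3}+\cdots$ gives $-\Phi''(0)=t-M_2t^2$. ∎

### 2.2. The extended moduli space

Fix a lattice $\Gamma_a$ with $n$ faces. Let $O_f$ be a geodesic triangle which contains the $ca$-neighbourhood of $f$ and stays at distance $ca$ from the other points $x_{f'}$. Choose a smooth partition of unity $(\varphi_f)$ with $|d\varphi_f|\le C/a$, such that $\varphi_f$ is supported at distance $ca$ inside $O_f$.

Let $\mathcal A$ be the space of smooth $SU(N)$ connections on $S\times\mathbb C^N$ which are flat outside the discs and equal $X_f\eta_f$ on $B_f$, for some $X_f\in\mathfrak g$ with $\|X_f\|<1$. Such a connection has a unique frame $e_f$ over $O_f$ which is standard on $B_f$ and in which $A=X_f\eta_f$. We regard elements of $\mathfrak g$ with index $f$ as endomorphisms over $O_f$, constant in this frame.

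Let $\mathcal M$ be the quotient of $\mathcal A$ by the gauge transformations which equal $1$ on all the discs. Holonomy identifies $\mathcal M$ with an open subset of $SU(N)^{2(n+g-1)}$, so its dimension is $2\mathsf d$ with
$$\mathsf d=(n+g-1)(N^2-1).$$
This is the extended moduli space of Jeffrey (1994). It carries the symplectic form $\omega(v,v')=\int_S\operatorname{Tr}(v\wedge v')$.

We use the following form of Witten's volume formula: *the measure $\omega^{\mathsf d}$ is a constant multiple of $\prod_fJ(X_f)^{-1/2}$ times Haar measure.* Indeed, the exponential of $\mathcal M$ is an open subset of a fusion product of doubles [Alekseev, Malkin and Meinrenken (1998), Section 9]. The Liouville measure of this product is Haar measure, and passing to the exponential multiplies Liouville measure by $\prod J^{1/2}$ [Alekseev, Meinrenken and Woodward (2002), Section 3].

Let $\langle\cdot\rangle$ denote expectation for the probability measure on $\mathcal M$ proportional to $e^{-\mathcal S}\omega^{\mathsf d}$, where
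$$\mathcal S=\sum_f\frac{N|X_f|^2}{2|f|}.$$
For $\|X_f\|<1$ we have $q_{|f|}(X_f)\ge1-Ce^{-cN}$. Hence (2.1) and Lemma 2.1 imply that, for gauge-invariant quantities, the total variation distance between $\langle\cdot\rangle$ and the Yang–Mills measure tends to zero as $N\to\infty$.

We next describe the tangent space. Let $W$ be the space of $\mathfrak g$-valued $L^2$ one-forms $v$ such that, for some $Y_f\in\mathfrak g$, we have $v=Y_f\eta_f$ on $B_f$ and $d_Av=\sum Y_f\,d\eta_f$. Equivalently, on each $O_f$,
$$v=Y_f\eta_f+d_A\sigma_f,\qquad\sigma_f\in H^1(O_f),\quad\sigma_f=0\text{ on }B_f .$$
Let $W_0$ consist of the forms $d_A\sigma$, where $\sigma\in H^1(S)$ vanishes on the discs. Then $T_A\mathcal M=W/W_0$, and we give it the quotient norm. Put
$$\sigma(v)=\sum_f\varphi_f\sigma_f,\qquad Lv=v-d_A\sigma(v)=\sum_f(\varphi_fY_f\eta_f-\sigma_f\,d\varphi_f). \tag{2.2}$$
The map $L$ vanishes on $W_0$, and it lifts each tangent vector to a smooth one-form.

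**Lemma 2.3.** *For $v\in W$,*
$$\|\sigma(v)\|_{L^2}\le\ell a\|v\|_{L^2},\qquad\|Lv\|_{L^2}\le\ell\|v\|_{L^2},\qquad\sup|Lv|\le\ell\delta^{-1}\|v\|_{L^2}.$$
*Where $\varphi_f\varphi_{f'}\neq0$, we also have $|\sigma_f-\sigma_{f'}|\le\ell\|v\|_{L^2(O_f\cup O_{f'})}$.*

*Proof.* We have $|Y_f|\le C\|v\|_{L^2(B_f)}$ and $\|\eta_f\|_{L^2(O_f)}\le\ell$. Kato's inequality $|d|\sigma_f||\le|d_A\sigma_f|$ and the Poincaré inequality for functions vanishing on $B_f$ give
$$\|\sigma_f\|_{L^2(O_f)}\le\ell a\|v\|_{L^2(O_f)}.$$
For $f\ne f'$, consider a ball of radius $ca$ around a point where $\varphi_f\varphi_{f'}\neq0$. On this ball, $d_A(\sigma_f-\sigma_{f'})=Y_{f'}\eta_{f'}-Y_f\eta_f$ is bounded by $C(|Y_f|+|Y_{f'}|)/a$. This turns the $L^2$ bound into the pointwise bound. The estimates on $Lv$ follow from (2.2) and $\sum d\varphi_f=0$. ∎

For a two-form $\Omega$ on $\mathcal M$, define the function $\Lambda\Omega$ by
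$$\mathsf d\,\Omega\wedge\omega^{\mathsf d-1}=(\Lambda\Omega)\,\omega^{\mathsf d}.$$
Thus $\Lambda\omega=\mathsf d$, and $\Lambda(\omega(v,\cdot)\wedge\omega(v',\cdot))=\omega(v,v')$ for tangent vectors $v,v'$. Let $B^*$ be the union of the doubled discs $2B_f$.

**Lemma 2.4.** *Let $j,j'$ be $L^2$ one-forms such that $z=\omega(j,\cdot)$ and $z'=\omega(j',\cdot)$ vanish on $W_0$. Then*
$$|\Lambda(z\wedge z')-\omega(j,j')|\le C\bigl(\|j\|_{L^2(B^*)}\|j'\|_{L^2}+\|j\|_{L^2}\|j'\|_{L^2(B^*)}\bigr).$$
*In particular, $|\Lambda(z\wedge z')|\le C\|z\|\|z'\|$ for all covectors $z,z'$.*

*Proof.* It suffices to find $v\in W$ with $\omega(v,\cdot)=z$ on $W$ and $\|v-j\|_{L^2}\le C\|j\|_{L^2(B^*)}$. We modify $j$ in each $2B_f$, and drop the index $f$.

On the annulus $2B\setminus B$ the form $j=j_r\,dr+j_\theta\,d\theta$ is $d_A$-closed. Since $\|X\|<1$, the operator $\nabla_\theta=\partial_\theta+i\operatorname{ad}X/2\pi$ has a bounded inverse on functions of angular mean zero. With a bar denoting the angular mean, put
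$$u=\nabla_\theta^{-1}(j_\theta-\bar j_\theta)+\int_\delta^r\bar j_r\,dr .$$
Then $j=Y\eta+d_Au$ on the annulus for some $Y\in\mathfrak g$, and $\bar u=0$ on $\partial B$. Moreover,
$$\delta^{-1}\|u\|_{L^2}+\|d_Au\|_{L^2}+|Y|\le C\|j\|_{L^2(2B)}.$$

Let $\xi=\int_Bj\wedge\eta$, and let $\zeta_1(r)$ be a cutoff at scale $\delta$ which is $1$ near $\partial B$ and $0$ near $\partial(2B)$. Set $v=j-d_A(\zeta_1(u+\xi))$ on the annulus. Near $\partial B$ this equals $(Y-i[X,\xi])\eta$, and we use this formula to define $v$ on $B$. The resulting form belongs to $W$ and satisfies the required bound.

Modulo $W_0$, any $v'\in W$ equals $Y'\eta$ on all of $2B$. The contribution of $2B$ to $\omega(j-v,v')$ is then
$$-\operatorname{Tr}(\xi Y')+\operatorname{Tr}\Bigl(Y'\int_Bj\wedge\eta\Bigr)=0 .$$
For the last statement, note that every covector is represented by some $j$ of the same norm. ∎

### 2.3. The identity

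Let $\gamma_3$ be the chirality operator and $\operatorname{Str}=\operatorname{Tr}(\gamma_3\,\cdot)$. In an oriented orthonormal frame, $D$ maps positive to negative spinors by $\mathcal D=-i(\nabla_1+i\nabla_2)$. The derivative of $D$ in the direction of a one-form $b$ is Clifford multiplication $\operatorname{cl}(b)$, which acts on positive spinors as $b_1+ib_2$. If $F$ is the curvature of $A$, then
$$D^2=\nabla^*\nabla+\gamma_3*F+(\text{a fixed smooth function}). \tag{2.3}$$

For $\mathfrak g$-valued one-forms $b,b'$ and a $\mathfrak g$-valued function $u$, define
$$\Omega_t(b,b')=-2\pi i\int_0^t\operatorname{Str}\bigl(\operatorname{cl}(b)e^{-sD^2}\operatorname{cl}(b')e^{-(t-s)D^2}\bigr)\,ds,$$
$$\mu_t(u)=-2\pi\operatorname{Str}(ue^{-tD^2}),\qquad\mu_0(u)=\int_S\operatorname{Tr}(uF).$$
Let $(\psi_j)$ and $(\chi_k)$ be orthonormal eigenbases of $D^2$ of positive and negative chirality, with eigenvalues $x_j$ and $y_k$. Then
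$$\Omega_t=4\pi\sum_{j,k}w_{jk}\operatorname{Re}z_{jk}\wedge\operatorname{Im}z_{jk}, \tag{2.4}$$
where
$$z_{jk}(b)=\langle\chi_k,\operatorname{cl}(b)\psi_j\rangle,\qquad w_{jk}=\int_0^te^{-sy_k-(t-s)x_j}\,ds .$$

**Lemma 2.5.** *On the space of smooth connections there is a gauge-invariant one-form $\Theta$ such that*
$$d\Theta=\Omega_t-\omega,\qquad\Theta(d_Au)=\mu_t(u)-\mu_0(u).$$

*Proof.* Let $\vartheta_t(b)=\pi i\operatorname{Str}(\operatorname{cl}(b)De^{-tD^2})$. Since $\operatorname{cl}(d_Au)=i[D,u]$, we have $\vartheta_t(d_Au)=\partial_t\mu_t(u)$.

Give the space of connections the complex structure in which $\mathcal D$ is holomorphic. Then
$$\vartheta_t=\pi i(\bar\partial-\partial)\bigl(-t^{-1}\operatorname{Tr}e^{-t\mathcal D^*\mathcal D}\bigr).$$
By second-order perturbation theory, $d\vartheta_t$ has the form (2.4), with $w_{jk}$ replaced by the divided difference of $xe^{-tx}$ at $x_j,y_k$. This divided difference is $\partial_tw_{jk}$, so $d\vartheta_t=\partial_t\Omega_t$.

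As $t\to0$, the heat kernel expansion gives $\Omega_t\to\omega$, $\mu_t\to\mu_0$ and $\vartheta_t=O(1)$. These hold uniformly, with derivatives, in smooth families; see Berline, Getzler and Vergne (1992), Chapter 2. Take $\Theta=\int_0^t\vartheta_s\,ds$. ∎

The map $\sigma$ in (2.2) is a connection form on the principal bundle $\mathcal A\to\mathcal M$, with horizontal lift $L$. Each $\sigma_f$ is the Maurer–Cartan form of the frame $e_f$, and hence is flat. So the vertical part of the bracket of two lifted vector fields is $d_AR(v,v')$, where, up to a sign that will not matter,
$$R(v,v')=\frac i2\sum_{f,f'}\varphi_f\varphi_{f'}\bigl[(\sigma_f-\sigma_{f'})(v),\,(\sigma_f-\sigma_{f'})(v')\bigr]. \tag{2.5}$$

Let $\Xi=\prod_f\det\Xi_0(X_f)$, where $0\le\Xi_0\le1$ is smooth, equals $1$ on $[-\frac12,\frac12]$, and has support in $(-1,1)$. Put
$$u_*=\sum_f\varphi_f\frac{X_f}{|f|}.$$

**Proposition 2.6.** *For fixed $a$ and $t$,*
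$$\bigl\langle\Xi\,\bigl(\Lambda(L^*\Omega_t)+\mu_t(\Lambda R)-N\mu_t(u_*)\bigr)\bigr\rangle=\bigl\langle\Xi\,(\mathsf d-2\mathcal S)\bigr\rangle+O_{a,t}(N).$$

*Proof.* Let $\Theta'=L^*\Theta$, a smooth one-form on $\mathcal M$. Since $R$ vanishes on the discs, $\mu_0(R)=0$, and Lemma 2.5 gives
$$d\Theta'=L^*\Omega_t-\omega+\mu_t(R).$$

Gauge transformations which are constant on the discs act on $\mathcal M$. For $\xi=(\xi_f)\in\mathfrak g^n$, the lift of the generating vector field $\xi_{\mathcal M}$ is $d_A(\sum\varphi_f\xi_f)$. Therefore
$$\omega(\xi_{\mathcal M},v)=-\sum_f\operatorname{Tr}\xi_fY_f,\qquad\Theta'(\xi_{\mathcal M})=\mu_t\Bigl(\sum_f\varphi_f\xi_f\Bigr)-\sum_f\operatorname{Tr}\xi_fX_f .$$

The function $\Psi=\Xi e^{-\mathcal S}$ has compact support and depends only on the $X_f$. Let $\xi$ be its gradient in these variables. Then $d\Psi=-\omega(\xi_{\mathcal M},\cdot)$, and so $\Lambda(d\Psi\wedge\Theta')=\Theta'(\xi_{\mathcal M})$. Stokes' theorem for $\Psi\,\Theta'\wedge\omega^{\mathsf d-1}$ gives
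$$\int_{\mathcal M}\bigl(\Psi\,\Lambda d\Theta'+\Theta'(\xi_{\mathcal M})\bigr)\,\omega^{\mathsf d}=0 .$$

The gradient of $\mathcal S$ is $(NX_f/|f|)$, which produces the terms $N\mu_t(u_*)$ and $2\mathcal S$. The gradient of $\Xi$ has bounded operator norm, and $\operatorname{Tr}e^{-tD^2}=O_{a,t}(N)$ by (2.3). So its contribution is $O_{a,t}(N)$. ∎

## 3. Estimates for the Dirac operator

In this section we state the analytic results used in Sections 4 and 5. They are proved in Section 6. We say that an event holds *with overwhelming probability* if its complement has probability at most $Ca^N$. For a section $\psi$, we write $\|\psi\|$ for the $L^2$ norm, and $\|\psi\|_1^2=\|\nabla\psi\|^2+\|\psi\|^2$.

**Proposition 3.1.** *With overwhelming probability, $\|X_f\|\le\ell a$ for all $f$, and for all twisted spinors $\psi,\psi'$,*
$$\|\psi\|_1\le\ell(\|D_a\psi\|+\|\psi\|),\qquad|\langle\psi',u_*\psi\rangle|\le\ell\|\psi'\|_1\|\psi\|_1 .$$

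This has two consequences. By Kato's and Sobolev's inequalities, a normalized eigenfunction of $D_a^2$ with eigenvalue $x$ satisfies
$$\|\psi\|_{L^p}^2\le p\,\ell\,(1+x),\qquad2\le p<\infty. \tag{3.1}$$
By the min–max principle and the diamagnetic bound $\operatorname{Tr}e^{-s\nabla^*\nabla}\le CN(1+1/s)$,
$$\#\{\text{eigenvalues of }D_a^2\text{ below }x\}\le\ell N(1+x). \tag{3.2}$$

Write $K_a^N=K^N_{a,+}+K^N_{a,-}$ for the decomposition by chirality.

**Proposition 3.2.** (a) *For fixed $a$, $t$ and $x$, both $K^N_{a,+}(t,x)$ and $K^N_{a,-}(t,x)$ converge in probability to the same deterministic limit $\frac12K_a(t,x)$. They are bounded uniformly in $N$ and $x$ on the event $\max\|X_f\|<1$.*

(b) $\|K_a(t,\cdot)-K(t,\cdot)\|_{L^2}\le Ca^{1/7}(t+1/t)^C$.

(c) $\|K(t,\cdot)\|_{L^2}\le C\bar K(t/2)$ *for $t\ge1$.*

We write $\bar K_a$ and $\bar K_a^N$ for the integrals of $K_a$ and $K_a^N$ over $S$.

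## 4. The sum rule on a lattice

Put $\mathcal C=TM_2+g-1$.

**Proposition 4.1.** *For $t\ge2$,*
$$\Bigl|\pi\int_S\int_1^{t-1}K_a(s,x)K_a(t-s,x)\,ds\,dx-\mathcal C\Bigr|\le\ell\bigl(\bar K_a(t/4)+ta^{1/10}\bigr).$$

*Proof.* We divide the identity of Proposition 2.6 by $N^2$ and let $N\to\infty$. By Lemma 2.2, the right-hand side tends to
$$(n+g-1)-\sum_f(1-M_2|f|)=\mathcal C .$$

We estimate the left-hand side on the event of Proposition 3.1, where $\Xi=1$. On the rest of $\mathcal M$ the curvature is bounded in terms of $a$, so the same estimates hold with $\ell$ replaced by a constant depending on $a$. The integrands there are thus $O_{a,t}(N^2)$, and their contribution vanishes in the limit.

*The terms involving $\mu_t$.* Proposition 3.1 gives
$$N|\mu_t(u_*)|\le\ell N\operatorname{Tr}\bigl((1+D^2)e^{-tD^2}\bigr)\le\ell N^2\bar K^N_a(t/4).$$
Let $(v_i)$ be an orthonormal basis of $T_A\mathcal M$, and let $\tau=\sigma_f-\sigma_{f'}$ at a point where $\varphi_f\varphi_{f'}\ne0$. For a unit vector $e\in\mathbb C^N$, the map $v\mapsto\tau(v)e$ has real rank at most $2N$, and norm at most $\ell$ by Lemma 2.3. Hence $\sum_i|\tau(v_i)e|^2\le\ell N$. By (2.5), Lemma 2.4 and the Cauchy–Schwarz inequality, $\|\Lambda R\|\le\ell N$ at every point. Therefore
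$$|\mu_t(\Lambda R)|\le\ell N^2\bar K^N_a(t).$$

*High modes.* Let $\Lambda_{jk}=\Lambda L^*(\operatorname{Re}z_{jk}\wedge\operatorname{Im}z_{jk})$ and $I_{jk}=\int_S|\psi_j|^2|\chi_k|^2$. By (2.4),
$$\Lambda(L^*\Omega_t)=4\pi\sum_{j,k}w_{jk}\Lambda_{jk}.$$
Lemmas 2.3 and 2.4 give
$$|\Lambda_{jk}|\le\ell I_{jk},\qquad\sum_k|\Lambda_{jk}|\le C\int_S\sum_i|\operatorname{cl}(Lv_i)\psi_j|^2\le\ell N\delta^{-2}. \tag{4.1}$$
The second bound uses Parseval's identity in $k$ and the same rank argument as above.

Consider the pairs with $y_k\ge x_j$ and $y_k>1$. For these, $w_{jk}\le2e^{-tx_j/2}/y_k$. Suppose first that $y_k\le\delta^{-2}$, and put $p=\log(1/a)$. By Hölder's inequality, interpolation and (3.1),
$$I_{jk}\le\|\psi_j\|_{L^{2p}}^2\,\|\chi_k\|_{L^4}^{4/p}\le\ell(1+x_j).$$
By (3.2), the sum of $1/y_k$ over this range is at most $\ell N$. For $y_k>\delta^{-2}$ we use the second bound in (4.1) instead. In total these pairs contribute at most
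$$\ell N\sum_j(1+x_j)e^{-tx_j/2}\le\ell N^2\bar K_a^N(t/4).$$
The pairs with $x_j>y_k$ and $x_j>1$ are treated symmetrically.

*Low modes.* Let $x_j,y_k\le1$, and drop the indices. Define $\mathfrak g$-valued functions $P,Q$ by $\chi^*Y\psi=\operatorname{Tr}((P+iQ)Y)$ for $Y\in\mathfrak g$. Then $\operatorname{Re}z=\omega(j_1,\cdot)$ and $\operatorname{Im}z=\omega(j_2,\cdot)$, where $j_1$ and $j_2$ have components $(-Q,-P)$ and $(P,-Q)$. Hence
$$\omega(j_1,j_2)=\int_S(|P|^2+|Q|^2)=\int_S\Bigl(|\psi|^2|\chi|^2-\frac1N|\chi^*\psi|^2\Bigr).$$
By (3.1), $\|j_i\|_{L^4}\le\ell$. Since $B^*$ has area $O(\delta^2/a^2)$, this gives $\|j_i\|_{L^2(B^*)}\le\ell a^{1/10}$.

Next, we have
$$z(d_A\sigma)=i\langle D\chi,\sigma\psi\rangle-i\langle\chi,\sigma D\psi\rangle .$$
The spinors $D\psi$ and $D\chi$ also have $L^4$ norm at most $\ell$. By Lemma 2.3, $|z(Lv)-z(v)|\le\ell a\|v\|_{L^2}$ on $W$. So the real and imaginary parts of $L^*z$ are represented by forms within $\ell a$ of $j_1$ and $j_2$ in $L^2$. Lemma 2.4 now gives
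$$\Lambda_{jk}=I_{jk}+O\bigl(\ell(a^{1/10}+N^{-1})\bigr).$$
There are at most $\ell N^2$ such pairs, and $w_{jk}\le t$.

*Summation.* Let $w'_{jk}$ be defined as $w_{jk}$, with the integral taken over $[1,t-1]$. For the low modes,
$$0\le w_{jk}-w'_{jk}\le e^{-(t-1)x_j}+e^{-(t-1)y_k},\qquad I_{jk}\le\ell .$$
If $y_k\ge x_j$ and $y_k>1$, then
$$w'_{jk}\le2e^{-tx_j/2}e^{-y_k/2},\qquad I_{jk}\le\ell(1+x_j)(1+y_k),$$
and the remaining pairs are symmetric. By (3.2), the sum of $w_{jk}I_{jk}$ over the low modes therefore differs from the sum of $w'_{jk}I_{jk}$ over all pairs by at most $\ell N^2\bar K_a^N(t/4)$. Finally,
$$\frac{4\pi}{N^2}\sum_{j,k}w'_{jk}I_{jk}=4\pi\int_S\int_1^{t-1}K^N_{a,-}(s,x)K^N_{a,+}(t-s,x)\,ds\,dx .$$
We conclude by Proposition 3.2(a) and bounded convergence. ∎

## 5. The chiral limit

In this section we prove Theorems 1.2 and 1.3. The error in Proposition 4.1 loses only powers of $\log(1/a)$, while $K_a$ converges at a polynomial rate. We may therefore take $a$ comparable to $t^{-C}$ with $C$ large. By Proposition 3.2, for $t\ge2$,
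$$\Bigl|\pi\int_S\int_1^{t-1}K(s,x)K(t-s,x)\,ds\,dx-\mathcal C\Bigr|\le C(\log t)^C\Bigl(\bar K(t/4)+\frac1t\Bigr). \tag{5.1}$$
Since $K$ decreases in $s$, the double integral is at least $(t-2)\bar K(t)^2/T$. Thus, for $t\ge3$,
$$t\bar K(t)^2\le C\,\mathcal C+C(\log t)^C\Bigl(\bar K(t/4)+\frac1t\Bigr). \tag{5.2}$$

*Subcritical and critical cases.* If $g=0$ and $T\le\pi^2$, then $\mathcal C=0$. With $b(t)=t\bar K(t)$, (5.2) gives
$$b(t)^2\le C(\log t)^C(b(t/4)+1).$$
By induction over the scales $t=4^j$, we get $b(t)\le C(\log t)^C$. Proposition 3.2(c) then gives the bound on $\Sigma$. The bound on $\nu$ follows from $\nu([-\varepsilon,\varepsilon])\le e\bar K(\varepsilon^{-2})$. This proves Theorem 1.2(a).

*Supercritical case and positive genus.* Here $\mathcal C>0$. Since $\bar K$ is bounded on $[\frac12,\infty)$, (5.2) first gives $\bar K(t)\le C(\log t)^Ct^{-1/2}$. Inserting this into (5.2) gives $\bar K(t)\le Ct^{-1/2}$. In particular, $\nu([-\varepsilon,\varepsilon])\le C\varepsilon$ for $\varepsilon\le1$.

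Multiply (5.1) by $m^2e^{-m^2t}$ and integrate over $t\ge2$. The convolution becomes a square, and we obtain the sum rule
$$\pi\int_S\Sigma(m,x)^2\,dx=\mathcal C+O(m|\log m|^C).$$

By Proposition 3.2(c), $\|\Sigma(m,\cdot)\|_{L^2}\le C\int_S\Sigma(m,x)\,dx+Cm$. So for small $m$,
$$c\le\int_S\Sigma(m,x)\,dx\le\int\frac{m\,e^{-\lambda^2}}{m^2+\lambda^2}\,\nu(d\lambda).$$
By the upper bound on $\nu$, the region $|\lambda|>Rm$ contributes at most $C/R+Cm$ to the last integral. Fixing $R$ large, we get $\nu([-Rm,Rm])\ge cm/2$. This proves Theorem 1.2(b) and the first part of Theorem 1.3.

*Homogeneous surfaces.* A rotation of the round sphere, or a translation of a flat torus, preserves the Yang–Mills measure and maps lattice sequences to lattice sequences. By Theorem 1.1, $K(t,x)$ does not depend on $x$. The sum rule then gives $\Sigma(m)\to\Sigma_0=\sqrt{\mathcal C/(\pi T)}$.

If $\Sigma_0>0$, Karamata's Tauberian theorem and the monotonicity of $\bar K$ give $\bar K(t)\sim T\Sigma_0/\sqrt{\pi t}$. A second application gives $\nu([-\varepsilon,\varepsilon])\sim2T\Sigma_0\varepsilon/\pi$. The case $\Sigma_0=0$ is contained in Theorem 1.2(a). Theorems 1.2 and 1.3 are proved. ∎

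## 6. Multiscale analysis of the Dirac operator

Throughout this section we use Lemma 2.1 with $s=C\log(1/a)$. With overwhelming probability, its bound then holds simultaneously for any fixed family of $a^{-C}$ simple curves. Local norms are denoted by $\|\psi\|_Q$ and $\|\psi\|_{1,Q}$.

### 6.1. Triangles and averages

**Lemma 6.1.** *With overwhelming probability, $\|X_f\|\le\ell a$ for all $f$, and the holonomy of $A$ around every geodesic triangle of diameter at most $r$ is within $\ell r$ of the identity, for all $r\in[a,Ca_0]$.*

*Proof.* The first statement follows directly from Lemma 2.1.

Consider the small geodesic triangles whose vertices are vertices of $\Gamma_a$. Thicken each of them by $Ca$, and push its boundary off the discs by a homeomorphism supported in $B^*$. This gives $a^{-C}$ topological discs, to whose boundaries Lemma 2.1 applies.

Any triangle $\Delta$ of diameter at most $r$ lies in one of these discs, $\Delta'$, such that $\Delta'\setminus\Delta$ meets $O(r/a)$ faces. The holonomy of $\partial\Delta'$ is within $\ell r$ of the identity. Up to conjugation, that of $\partial\Delta$ differs from it by at most
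$$\int_{\Delta'\setminus\Delta}\|F\|\le C(r/a)\,\ell a\le\ell r .\qquad∎$$

For a face $Q$ of $\Gamma_r$ with $r\ge a$, choose a vertex $v_Q$. For a section $\psi$ of $E$, let $\psi_Q$ be the average over $x\in Q$ of the geodesic transport of $\psi(x)$ to $v_Q$. Let $Q'\subset Q$ be a face of $\Gamma_{r/2}$, and let $\tau$ be the transport from $v_{Q'}$ to $v_Q$ along boundedly many edges of $\Gamma_{r/2}$ in $Q$. Then
$$|\psi_Q|\le Cr^{-1}\|\psi\|_Q,\qquad|\psi_Q-\tau\psi_{Q'}|\le\ell\|\psi\|_{1,Q}. \tag{6.1}$$
To see the second bound, take $x\in Q$ and $y\in Q'$. By Lemma 6.1, the transports of $\psi(x)$ and $\psi(y)$ to $v_Q$ differ by at most $\int_{[x,y]}|\nabla\psi|+\ell r|\psi(x)|$. Now average over $x$ and $y$, as in the proof of the Poincaré inequality on a convex set.

At the finest scale we need a weighted estimate. Let $0\le w\le a^{-3}$ on $O_f$, with $\int w\le1$. Then, in the frame $e_f$,
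$$\int w\,|\psi-\psi_f|^2\le\ell\|\psi\|_{1,O_f}^2 . \tag{6.2}$$
Indeed, Hölder's and Sobolev's inequalities with exponent $\log(1/a)$ give, for scalar functions $h$ on $O_f$,
$$\int wh^2\le\ell\bigl(\|dh\|^2+a^{-2}\|h\|^2\bigr).$$
First apply this to $h=|\psi|$ and $w=|\eta_f|^2/\ell$. Since $|d\psi|\le|\nabla\psi|+\ell a|\eta_f||\psi|$, it gives $\|d\psi\|_{O_f}\le\ell\|\psi\|_{1,O_f}$. Then apply it to the distance of $\psi$ from its ordinary mean over $f$, and use the Poincaré inequality. This mean differs from $\psi_f$ by at most $\ell\|\psi\|_f$, because geodesic transports in the frame $e_f$ are $1+O(\ell a)$.

### 6.2. A bound for flux fields

Let $\Gamma^+$ be a subdivision of $\Gamma_a$ in which each face is cut into boundedly many convex cells $P$. We allow $\Gamma^+=\Gamma_a$. Write the boundary of each face $f$ as an ordered product of lassos based at $v_f$, one around each of its cells and each with boundedly many edges. Let $X_P$ be the logarithms of their Yang–Mills holonomies. With overwhelming probability, $\|X_P\|\le\ell a$ for all $P$.

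If a face $f$ is within distance $Ca$ of a cell $P$, let $X_{P,f}$ denote $X_P$ transported to $v_f$ along a fixed path with boundedly many edges. We call an endomorphism $u$ of $E$ a *flux field* if, with overwhelming probability, on each face $f$ and in the frame $e_f$,
$$u=\sum_Pw_{P,f}\,X_{P,f}+O(\ell).$$
Here the $w_{P,f}$ are deterministic scalar functions on $f$, with $\int|w_{P,f}|\le C$ and $|w_{P,f}|\le Ca^{-3}$. Both $*F$ and $u_*$ are flux fields.

**Proposition 6.2.** *Let $u$ be a flux field. With overwhelming probability, for all sections $\psi,\psi'$,*
$$|\langle\psi',u\psi\rangle|\le\ell\bigl(\|\psi'\|\|\psi\|_1+\|\psi'\|_1\|\psi\|+a\|\psi'\|_1\|\psi\|_1\bigr).$$

*Proof.* By (6.2) and the first bound in (6.1), we may replace $\psi,\psi'$ on each face by $\psi_f,\psi'_f$, with an error of the stated size. Applying (6.2) on the overlaps of the sets $O_f$ shows that the averages on nearby faces agree, after transport, up to $\ell$ times a local norm $\|\cdot\|_1$. So we may also replace $f$ by the face $f(P)$ which contains $P$. It remains to bound
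$$\sum_P\kappa_P\,\langle\psi'_{f(P)},X_P\psi_{f(P)}\rangle,\qquad\kappa_P=\sum_f\int w_{P,f}.$$
The weights $\kappa_P$ are deterministic and bounded. They are a combination, with bounded total weight, of the indicators of at most $a^{-C}$ sets of cells. We may therefore assume that $\kappa$ is the indicator of one set $\mathcal F$.

For each face $Q$ of $\Gamma_r$ with $r>a$, write $\partial Q$ as an ordered product of lassos around the faces $Q'\subset Q$ of $\Gamma_{r/2}$, with tails of boundedly many edges. Iterating, $\partial Q$ becomes an ordered product of lassos, one around each cell in $Q$. By the theorem of Artin (1947), these lassos are the image of a standard system of generators under a homeomorphism of the punctured disc $Q$. Hence, if we delete the lassos of the cells outside $\mathcal F$, the remaining product is homotopic to a simple curve which encloses exactly the cells of $\mathcal F$ in $Q$.

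Let $Y_Q$ be the logarithm of its holonomy. By Lemma 2.1, with overwhelming probability $\|Y_Q\|\le\ell r$ for all $Q$ at all scales. Expanding the exponentials to first order gives
$$Y_Q=\sum_{Q'\subset Q}\tau_{Q'}Y_{Q'}\tau_{Q'}^{-1}+O(\ell r^2),\qquad Y_f=\sum_{P\in\mathcal F,\ P\subset f}X_P+O(\ell a^2),$$
where $\tau_{Q'}$ is the transport along the tail. By (6.1),
$$\Bigl|\langle\psi'_Q,Y_Q\psi_Q\rangle-\sum_{Q'\subset Q}\langle\psi'_{Q'},Y_{Q'}\psi_{Q'}\rangle\Bigr|\le\ell\bigl(\|\psi'\|_Q\|\psi\|_{1,Q}+\|\psi'\|_{1,Q}\|\psi\|_Q\bigr).$$
Sum this over $Q$, and then over the $O(\log1/a)$ scales. The sum telescopes. The terms left over at the top scale, and the error in $Y_f$, contribute at most $\ell\|\psi'\|\|\psi\|$. ∎

By a fixed partition of unity and local frames of the spinor bundle, the same bound holds for twisted spinors. It also holds for Clifford multiplication by a one-form whose components are flux fields.

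*Proof of Proposition 3.1.* The bound on $X_f$ is in Lemma 6.1, and the bound on $u_*$ is a case of Proposition 6.2. Applying that proposition to $*F$ in (2.3) gives
$$\|\psi\|_1^2\le\|D_a\psi\|^2+\ell\|\psi\|\|\psi\|_1+\ell a\|\psi\|_1^2 .$$
Since $\ell a$ is small, the remaining bound follows. ∎

### 6.3. Comparison of two lattices

**Proposition 6.3.** *Let $D=D_a$, and let $D'$ be the operator of mesh $a$ or $a/2$ from any lattice sequence, built from the same holonomy field. With overwhelming probability there is a unitary bundle map $V:E\to E'$ such that*
$$\|(D'+i)^{-1}-V(D+i)^{-1}V^*\|\le a^{1/2}.$$

*Proof.* Let $\Gamma^+$ be the common refinement of the two lattices. Normalize the frames $e_f$ and $e'_{f'}$ to agree with the frame of the holonomy field at $v_f$ and $v_{f'}$. If $O_f$ meets $O'_{f'}$, let $U_{ff'}$ be the holonomy of a path from $v_f$ to $v_{f'}$ with boundedly many edges of $\Gamma^+$. Define
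$$I=\sum_{f,f'}\varphi_f\,\varphi'_{f'}\;e'_{f'}\,U_{ff'}\,e_f^{-1}:E\to E'.$$

We compute $I$ on a cell $f_0\cap f_0'$, in the frames $e_{f_0}$ and $e'_{f_0'}$. By gauge covariance, we may assume that the holonomy is trivial on a spanning tree of a surrounding disc made of boundedly many cells. Each edge holonomy in this disc is then a word of bounded length in the cell holonomies. So it equals $1$, plus a fixed linear combination of the $X_{P,f_0}$, plus $O(\ell a^2)$. Likewise, each nearby $X_f$ or $X'_{f'}$ is a sum of some of the $X_{P,f_0}$, up to $O(\ell a^2)$.

The transition function between two frames $e_f$ and $e_{f_0}$ is a product of edge holonomies and factors $e^{i\theta X_f}$, $e^{i\theta_0X_{f_0}}$. Here $\theta,\theta_0$ are bounded deterministic functions whose gradients are $O(1/a)$ on the overlap. The same holds for $E'$. Expanding to first order, we find $I=1+O(\ell a)$ and
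$$I^{-1}\nabla I=I^{-1}(dI+iA'I-iIA)=i\sum_P\eta_P\,X_{P,f_0}+O(\ell a^2/\delta),$$
where the $\eta_P$ are deterministic real one-forms of size $O(1/\delta)$.

Thus the components of $-iI^{-1}\nabla I$ are $a^2/\delta=a^{4/5}$ times flux fields. We also have $\|\nabla I\|\le\ell a^{-1/5}$ pointwise, so $\|I^*\psi'\|_1\le\ell a^{-1/5}\|\psi'\|_1$. Since $D'I-ID=-i\operatorname{cl}(\nabla I)$, Proposition 6.2 gives
$$|\langle\psi',(D'I-ID)\psi\rangle|\le\ell a^{3/5}\|\psi'\|_1\|\psi\|_1 .$$
By Proposition 3.1 for both operators,
$$\|(D'+i)^{-1}I-I(D+i)^{-1}\|\le\ell a^{3/5}.$$
Take $V$ to be the unitary part of $I$, which differs from $I$ by $O(\ell a)$. ∎

### 6.4. Proofs of Theorem 1.1 and Proposition 3.2

*The continuum limit.* The operator $e^{-tD^2/2}$ is a smooth function of $(1+D^2)^{-1}\in[0,1]$, with derivatives bounded by powers of $t+1/t$. By Proposition 6.3, the two heat operators at time $t/2$ differ in norm by at most $Ca^{1/2}(t+1/t)^C$, after conjugation by $V$. Their traces are at most $\ell N(1+1/t)$ by (3.2). So at time $t$ they differ in trace norm by at most $\ell Na^{1/2}(t+1/t)^C$.

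The two normalized diagonals therefore differ by at most $\ell a^{1/2}(t+1/t)^C$ in $L^1(S)$. By (3.1) and (3.2), each is at most $\ell(1+1/t)^2$ in $L^4(S)$. By interpolation they differ by at most $Ca^{1/7}(t+1/t)^C$ in $L^2(S)$.

These errors and the exceptional probabilities are summable over dyadic $a$. The Borel–Cantelli lemma gives Theorem 1.1(a). Moreover, with overwhelming probability,
$$\|K_a^N(t,\cdot)-K^N(t,\cdot)\|_{L^2}\le Ca^{1/7}(t+1/t)^C . \tag{6.3}$$

*The large $N$ limit.* Fix $a$, and work on the event $\max\|X_f\|<1$. By (2.3) and the Feynman–Kac formula, $K^N_{a,\pm}(t,x)$ is an average over Brownian bridges of the normalized trace of a matrix, whose norm is bounded in terms of $a$ and $t$.

Cut a bridge into finitely many pieces, each lying in one $O_f$. On such a piece, both the connection and its curvature are scalar multiples of $X_f$. So the matrix is a scalar times a finite product of edge holonomies and factors $e^{zX_f}$ with $z\in\mathbb C$. Each such factor is a uniform limit of polynomials in $U_{\partial f}^{\pm1}$. By Lemma 2.2, the normalized trace converges in probability to a constant. Bounded convergence gives deterministic limits for $K^N_{a,\pm}(t,x)$.

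Complex conjugation of the holonomies preserves the Yang–Mills measure. Combined with charge conjugation of spinors, it exchanges $K^N_{a,+}$ and $K^N_{a,-}$. So the two limits are equal, which proves Proposition 3.2(a). Together with (6.3), this proves Theorem 1.1(b) and Proposition 3.2(b).

*The uniform bound.* After conjugation by $V$, consecutive resolvents differ by at most $a^{1/2}$ as operators on $L^2$. They differ by at most $\ell$ as operators from $L^2$ to $L^8$, by Proposition 3.1. Hence they differ by at most $\ell a^{1/6}$ from $L^2$ to $L^4$.

Summing from a fixed scale, we find that $(D_a+i)^{-1}:L^2\to L^4$ is bounded uniformly in $a$, with probability tending to $1$ as $N\to\infty$. On this event, normalized eigenfunctions of $D_a^2$ with eigenvalue $x$ satisfy $\|\psi\|_{L^4}^2\le C(1+x)$. Thus
$$\|K_a^N(t,\cdot)\|_{L^2}\le C\bar K_a^N(t/2),\qquad t\ge1 .$$
Passing to the limit proves Proposition 3.2(c). ∎

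## Appendix: The second moment of the equilibrium measure

Let $T>\pi^2$, and let $G$ be the Stieltjes transform of $\rho_T$. By Proposition 3.4 of Liechty and Wang (2016),
$$G'(z)=\frac T2-\frac T2\,\frac{z^2-b}{\sqrt{(z^2-\alpha^2)(z^2-\beta^2)}},\qquad b=\beta^2\Bigl(1-\frac{\mathbf E}{\mathbf K}\Bigr).$$
Compare this with $G'(z)=-z^{-2}-3M_2z^{-4}-\cdots$. The coefficient of $z^{-2}$ gives $b=(\alpha^2+\beta^2)/2-2/T$. The coefficient of $z^{-4}$ then gives the equality in (1.1).

For the inequality, symmetrization gives $\int x\,(G_++G_-)\rho_T\,dx=1$. We have $G_++G_-=Tx$ for $\alpha<|x|<\beta$, and $\rho_T=1$ on $[-\alpha,\alpha]$. Hence
$$TM_2-1=\int_{-\alpha}^{\alpha}x\,\bigl(Tx-G_+(x)-G_-(x)\bigr)\,dx .$$
The integrand is even, and it is positive on $(0,\alpha)$ by the proof of Lemma 6.1 in the same paper.

As $k\to0$, the series for $\mathbf K$ and $\mathbf E$ give
$$T=\pi^2\bigl(1+k^2/2+O(k^4)\bigr),\qquad T\beta^2/4=1+k^4/8+O(k^6).$$
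Hence $TM_2-1=k^4/2+O(k^6)\sim2(T/\pi^2-1)^2$. As $k\to1$, we have $\alpha,\beta\to\frac12$ and $T(\beta^2-\alpha^2)^2\to0$, so $M_2\to1/12$. This proves (1.3).
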